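# The gas–liquid critical point of a continuum fluid in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Contents**

I. Introduction
II. Theoretical background and earlier work
III. Model and critical behavior
IV. An exact integral equation
V. Loss of memory in negatively curved space
VI. Equation of state
VII. Pair correlation function
VIII. Conclusion
Appendix A. Spherical functions
Appendix B. Smoothness of the reduced map

## I. INTRODUCTION

Condensation and its critical point are classic subjects of liquid-state theory, nearly always studied in flat space. Much less is known in a space of constant negative curvature $-\kappa^2$. For the hyperbolic plane, Tarjus, Sausset and Viot [1,2] have proposed a simple scenario. Since areas grow as $e^{\kappa r}$, the compressibility can diverge while the pair correlation function $h(r)$ still decays exponentially. The correlation length $\xi$ should then reach the finite value $\kappa^{-1}$ at the critical point, and the exponents should be classical. Their argument assumes both the exponential form of $h$ and a regular dependence of $\xi$ on temperature and density. It was tested in the Percus–Yevick approximation and in small simulations.

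Here we prove this scenario for a family of continuum fluids, the penetrable-sphere models of Widom and Rowlinson, in hyperbolic space of any dimension. We also determine the complete coexistence region near the critical point, together with the equation of state that governs it. The proof needs one small parameter. It covers sufficiently weak soft-core interactions at *any* nonzero curvature, and the original hard-core model at sufficiently strong curvature. No closure approximation is made and no mean-field limit is taken.

Section II surveys earlier work, and Sec. III defines the fluid and states the results. In Sec. IV we write an exact integral equation for insertion probabilities. We show in Sec. V that negative curvature makes this equation contracting in all directions but one. The remaining direction yields the equation of state in Sec. VI. Section VII treats the pair correlation function, and Sec. VIII lists what remains open.

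## II. THEORETICAL BACKGROUND AND EARLIER WORK

The idea that negative curvature cuts off long-wavelength fluctuations goes back to Callan and Wilczek [3]. Simulations of the Ising model on hyperbolic lattices support classical bulk exponents [4,5], although a different, strong-curvature fixed point has also been argued for [6].

Rigorous results concern lattice models and percolation. Schonmann proved mean-field criticality on highly nonamenable graphs [7]. It was proved for percolation on hyperbolic graphs by Hutchcroft [8], and for the random connection model in hyperbolic space by Dickson and Heydenreich [9]. Jonasson and Steif showed that Ising phases on a nonamenable graph can coexist in a nonzero field [10]. For interacting particles in the continuum, Bowen, Michelen and Perkins recently proved that hard disks in the hyperbolic plane have a phase transition for an unbounded set of radii [11]. Their argument applies at high activity and does not describe the transition point. To our knowledge, nothing has been proved about the gas–liquid critical point of a continuum fluid in hyperbolic space.

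The penetrable-sphere model [12] is a standard setting for rigorous work on condensation in Euclidean space. The existence of the transition is proved in Refs. [13–15], and the low-temperature phase diagram in Ref. [16].

Our starting point is the recursion of Michelen and Perkins [17], a continuum version of Weitz's method [18], which we write with Kirkwood's charging parameter [19]. They used its contraction to prove uniqueness below an activity threshold, and our Eq. (4.5) is a form of their estimate. A contraction of that kind cannot reach a critical point, where one mode becomes neutral. The new step is to isolate this mode. The norm that we use for this purpose is modeled on the weak Harris theorem for Markov chains [20].

## III. MODEL AND CRITICAL BEHAVIOR

### A. The penetrable-sphere fluid

Consider two species $A$ and $B$, with activities $z_A$ and $z_B$, in the hyperbolic space $H_d$, $d\ge2$. Like particles do not interact. An unlike pair at geodesic distance $r$ has Boltzmann factor $1-\varphi(r)$, where $0\le\varphi\le1$ and $\varphi(r)=0$ for $r>R$. We write $\varphi(x,y)$ for $\varphi(\mathrm{dist}(x,y))$ and choose the unit of volume so that

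$$\int\varphi(x,y)\,dy=1. \tag{3.1}$$

Integrating out the $B$ particles leaves a one-component fluid with the attractive energy

$$U(x_1,\dots,x_N)=\int\Big[1-\prod_{i=1}^N\big(1-\varphi(x_i,y)\big)\Big]dy-N. \tag{3.2}$$

Its inverse temperature is $\beta=z_B$, and its chemical potential $\mu$ is given by $\alpha:=\ln z_A=\beta(\mu+1)$. For hard cores, $\varphi=1_{r\le R}$, the integral in Eq. (3.2) is the volume covered by $N$ balls.

We describe the bulk by Gibbs states in the sense of Dobrushin, Lanford and Ruelle, so that all boundary conditions are allowed. Those of the fluid are the $A$-marginals of those of the mixture [14,16]. The symbols $\rho$ and $h$ always refer to species $A$. In mean-field theory,

$$\alpha=M_0(\rho,\beta):=\ln\rho+\beta e^{-\rho}, \tag{3.3}$$

with a critical point at $(\rho,\alpha,\beta)=(1,1,e)$.

### B. The small parameter

Let $\hat\psi(\sigma)=\int\psi P_\sigma\,dx$ be the spherical transform of a radial function (see Appendix A), and let $\sigma_0=-(d-1)/2$. The Fourier–Helgason transform is $\tilde\psi(k)=\hat\psi(\sigma_0+ik/\kappa)$. We define

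$$\lambda=\tilde\varphi(0),\qquad \varepsilon=\lambda\int\varphi^2\,dx. \tag{3.4}$$

In flat space $\lambda$ would equal $1$, whereas here $\lambda<1$. We require $\varepsilon$ to be small, with $\lambda$ bounded away from $1$. This holds in two situations.

1. *Soft cores at any curvature.* Fix $\kappa>0$ and take any bounded repulsion of finite range with a small enough amplitude. As the amplitude decreases, $\lambda$ tends to a limit below $1$ and $\varepsilon\le\sup\varphi\to0$.
2. *Hard cores at strong curvature.* For $\varphi=1_{r\le R}$, one has $\varepsilon=\lambda\to0$ as $\kappa R\to\infty$.

### C. Statement of the results

**Result 1 (equation of state).** *Fix $\lambda_0<1$ and an integer $k\ge4$. There are $\varepsilon_0>0$, an interval $I$ around $1$ and a neighborhood $\mathcal V$ of $(\alpha,\beta)=(1,e)$ such that the following holds whenever $\lambda\le\lambda_0$ and $\varepsilon\le\varepsilon_0$.*

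*(a) There is a function $M(\rho,\beta)$, defined for $\rho\in I$ and $\beta$ near $e$, with $\|M-M_0\|_{C^k}=O(\varepsilon^{1/8})$. For $(\alpha,\beta)\in\mathcal V$, let $\rho^-\le\rho^+$ be the smallest and largest roots of*

$$\alpha=M(\rho,\beta). \tag{3.5}$$

*There are isometry-invariant Gibbs states with densities $\rho^-$ and $\rho^+$, and the local density of every Gibbs state lies between these values. The Gibbs state is unique if and only if $\rho^-=\rho^+$.*

*(b) There is exactly one point $(\rho_c,\beta_c)$ at which $\partial_\rho M=\partial_\rho^2M=0$, and $\alpha_c:=M(\rho_c,\beta_c)=\ln\beta_c$. With $\tau=\beta-\beta_c$ and $m=\rho-\rho_c$,*

$$M=\ln\beta-a\tau m+bm^3+O(\tau^2+|\tau|m^2+m^4), \tag{3.6}$$

*where $a=e^{-1}+O(\varepsilon^{1/8})$ and $b=\frac16+O(\varepsilon^{1/8})$. In $\mathcal V$, several Gibbs states exist precisely when $\tau>0$ and $\alpha_-\le\alpha\le\alpha_+$, where*

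$$\alpha_\pm-\ln\beta\sim\pm\big(4a^3\tau^3/27b\big)^{1/2}\qquad(\tau\downarrow0). \tag{3.7}$$

Gas and liquid therefore coexist in a cusp-shaped region of nonzero area, and each survives as a true Gibbs state up to its spinodal. With $\chi=1/\partial_\rho M$, one finds

$$
\begin{aligned}
\rho^\pm-\rho_c&\sim\pm(a\tau/b)^{1/2},\quad \chi\sim(2a\tau)^{-1} &&(\alpha=\ln\beta,\ \tau\downarrow0),\\
\chi&\sim(a|\tau|)^{-1} &&(\rho=\rho_c,\ \tau\uparrow0),\\
\alpha-\alpha_c&\sim bm^3 &&(\tau=0).
\end{aligned}\tag{3.8}
$$

The exponents of the coexistence curve, the compressibility and the critical isotherm are thus exactly $1/2$, $1$ and $3$.

**Result 2 (structure).** *Under the same assumptions, and close enough to the critical point, each of the two invariant states has the following properties.*

*(a) The function $h$ is nonnegative, and $\rho+\rho^2\int h\,dx=\chi$, both sides being infinite when $\partial_\rho M=0$.*

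*(b) The transform $\tilde h(k)$ is bounded, uniformly in real $k$ and in $(\alpha,\beta)$.*

*(c) There is a finite length $\xi$ for which*

$$\lim_{r\to\infty}\frac1r\int_0^r h(r')\,e^{r'/\xi}\,dr' \tag{3.9}$$

*exists and is positive and finite. As the critical point is approached,*

$$\xi^{-1}=(d-1)\kappa+\big(\Xi+o(1)\big)\,\partial_\rho M, \tag{3.10}$$

*with a constant $\Xi>0$.*

For $d=2$ this gives $\xi=\kappa^{-1}$ at the critical point. Since $\partial_\rho M=-a\tau+3bm^2+\cdots$, Eq. (3.10) is the expansion of $\xi$ that was postulated in Ref. [1].

### D. Conventions

We set $\theta^4=(1+\lambda_0)/2$. An even integer $L$ is taken large, depending only on $\lambda_0$ and $k$, and we write $q=\theta^L$ and $\zeta=2^{1/L}$. The activities range over a box around $(e,e)$ in which $z_A,z_B\le\min(3,e\zeta)$.

Constants $C$ depend only on $\lambda_0$, while constants $C_L$ may also depend on $L$ and $k$. Neither depends on $\varphi$. The number $\varepsilon_0$ is chosen last. For large $L$,

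$$\zeta\lambda\le\theta^3,\qquad(\zeta\lambda)^{L/2}\le\tfrac14. \tag{3.11}$$

## IV. AN EXACT INTEGRAL EQUATION

### A. Insertion probabilities

Let $\bar s$ be the species opposite to $s$. A *ghost* $\eta=(y,s,t)$ is a fixed particle of species $s$ at $y$, with strength $t\in[0,1]$. A finite collection $\omega$ of ghosts multiplies the activity of species $s$ at $x$ by

$$f_s(x,\omega)=\prod_{(y,\bar s,t)\in\omega}\big(1-t\varphi(x,y)\big).$$

A finite container with a boundary condition is described by two functions $0\le\ell_s\le1$ of bounded support. Let $Z(\omega)$ be the grand partition function with activities $z_s\ell_s(x)f_s(x,\omega)$. The insertion probability is

$$u^\ell(x,s,\omega)=Z\big(\omega+(x,s,1)\big)/Z(\omega)\in(0,1].$$

It determines all the particle densities:

$$\rho^{(n)}(x_1,s_1;\dots;x_n,s_n)=\prod_{i=1}^n z_{s_i}\ell_{s_i}(x_i)f_{s_i}(x_i,\omega^i)\,u^\ell(x_i,s_i,\omega^i). \tag{4.1}$$

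Here $\omega^i$ consists of the ghosts $(x_j,s_j,1)$ with $j<i$.

The functional derivative of $\ln Z$ with respect to the local activity is $u^\ell$. Switching on a ghost at $x$ therefore gives

$$-\ln u^\ell(x,s,\omega)=\int_0^1\!dt\int dy\,\varphi(x,y)\,z_{\bar s}\ell_{\bar s}(y)f_{\bar s}(y,\omega)\,u^\ell\big(y,\bar s,\omega+(x,s,t)\big). \tag{4.2}$$

We read this equation in terms of a Markov chain of *states* $X_j=(x_j,s_j,\omega_j)$. The position $x_{j+1}$ is drawn with density $\varphi(x_j,\cdot)$, the species alternate, and $\omega_{j+1}=\omega_j+(x_j,s_j,t_j)$ with $t_j$ uniform on $[0,1]$. Write $z_j=z_{s_j}$, $\ell_j=\ell_{s_j}(x_j)$ and $f_j=f_{s_j}(x_j,\omega_{j-1})$. Equation (4.2) becomes

$$u^\ell=\mathcal T_\ell u^\ell,\qquad \mathcal T_\ell u(X)=\exp\big(-\mathbb E_X[z_1\ell_1f_1\,u(X_1)]\big). \tag{4.3}$$

We drop the subscript when $\ell\equiv1$. The map $\mathcal T_\ell$ is decreasing and exchanges functions of $A$-states with functions of $B$-states. Below, $\|\cdot\|_p$ is the $L^p$ norm for the chain.

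### B. Linear response

Take a real function $|u_n|\le2$ and set $u_j=\mathcal T_\ell u_{j+1}$ for $j<n$. Then $0<u_j\le e^6$ for $j<n$. Define

$$F_j=z_j\ell_jf_j\,u_j(X_j),\qquad W_n=u_0(X_0)\,F_1\cdots F_{n-1}\,z_n\ell_nf_n\ge0.$$

By the chain rule, a variation of $u_n$ produces

$$\delta u_0(X)=(-1)^n\,\mathbb E_X[W_n\,\delta u_n(X_n)]. \tag{4.4}$$

Let $y_j=\mathbb E[F_{j+1}\mid X_0,\dots,X_j]$. Since $u_j(X_j)=e^{-y_j}$, we have $F_jy_j\le z_j/e\le\zeta$ whenever $y_j\ge0$. Hence, for $j+1<n$,

$$\mathbb E[(F_1\cdots F_j)^2F_{j+1}]\le\zeta\,\mathbb E[(F_1\cdots F_{j-1})^2F_j].$$

Iterating, and using $F_j\le3e^6$, we obtain for every initial state

$$\|F_1\cdots F_j\|_2\le C\zeta^{j/2}\quad(j<n),\qquad\|W_n\|_2\le C\zeta^{n/2}. \tag{4.5}$$

For $n\ge2$, the density of $x_n$ is at most $\lambda^{n-2}$ by Eq. (A2). For a bounded set $E$, the Cauchy–Schwarz inequality then gives

$$\mathbb E_X[W_n;\,x_n\in E]\le C\lambda^{-1}|E|^{1/2}(\zeta\lambda)^{n/2}, \tag{4.6}$$

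which is summable in $n$. The same bound holds with $F_1\cdots F_n$ in place of $W_n$ when $0\le u_n\le1$.

### C. The gas and liquid states

Since $\mathcal T^2$ is increasing, there are monotone limits on $A$-states,

$$u^+=\lim_n\mathcal T^{2n}1,\qquad u^-=\lim_n\mathcal T^{2n}0.$$

They are isometry-invariant fixed points of $\mathcal T^2$. We extend them to $B$-states as $\mathcal Tu^\pm$, and write $c^\pm=u^\pm(x,A,\emptyset)$.

If $\ell=1$ within distance $2nR$ of $x$, then at $x$

$$\mathcal T^{2n}0\le u^\ell\le\mathcal T^{2n}1. \tag{4.7}$$

Condition any Gibbs state on the exterior of a large ball. Equations (4.1) and (4.7) show that its density lies in $[z_Ac^-,z_Ac^+]$. If $u^+=u^-$, they determine all the $\rho^{(n)}$. These are bounded by $3^n$, so the Gibbs state is then unique.

Both bounds are attained. Let $\Lambda$ be a ball and $\Lambda'$ its $R$-neighborhood, and take $\ell_B=1_\Lambda$, $\ell_A=1_{\Lambda'}$. On $A$-states, $\mathcal T_\ell^2u\ge\mathcal T^2u$ for $u\ge0$, so that $\mathcal T_\ell^{2n}1\ge u^+$. Moreover $\mathcal T_\ell^{2n}1\to u^\ell$, by Eqs. (4.4) and (4.6) with $E=\Lambda'$. Hence $u^\ell\ge u^+$, and Eq. (4.7) gives $u^\ell\to u^+$ as $\Lambda\uparrow H_d$.

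All the densities in Eq. (4.1) then converge boundedly to invariant limits. The finite systems converge locally, and since the range is finite, the limit is a Gibbs state. Its density is $z_Ac^+$. Exchanging the species gives the state associated with $u^-$.

## V. LOSS OF MEMORY IN NEGATIVELY CURVED SPACE

### A. Escape from the ghosts

We measure the influence of a ghost at $y$ on a particle at $x$ by

$$w(x,y)=\Big[\sum_{n\ge1}\theta^{4(1-n)}\varphi^{*(n+1)}(x,y)\Big]^{1/4}.$$

The series converges by Eq. (A2), and

$$w^4\ge\varphi*\varphi,\qquad\varphi*w^4\le\theta^4w^4,\qquad\int\varphi(x,y)w(x,y)^4dy\le C\varepsilon. \tag{5.1}$$

The last bound follows from $\varphi^{*(n+2)}(x,x)\le\lambda^{n-1}\varepsilon$. For a walk started at $x$, the first two inequalities give

$$\|w(x_j,y)\|_4\le\theta^jw(x,y),\qquad\|\varphi(x_j,y)\|_4\le\theta^{j-1}w(x,y)\quad(j\ge1). \tag{5.2}$$

Let $D(X)=\sum_{(y,s',t)\in\omega}w(x,y)$ be the total influence of the ghosts in a state $X=(x,s,\omega)$. A ghost left at step $i<n$ satisfies $\|w(x_n,x_i)\|_4\le C\varepsilon^{1/4}\theta^{n-i-1}$. By Minkowski's inequality,

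$$\|D(X_n)\|_4\le\theta^nD(X_0)+C\varepsilon^{1/4}. \tag{5.3}$$

### B. Sensitivity to one ghost

For a ghost $\eta$ at $y$, let $X+\eta$ be the state with $\eta$ added, and let $\Delta_\eta u(X)=u(X+\eta)-u(X)$. We denote by $\mathrm{Lip}\,u$ the smallest constant such that $|\Delta_\eta u(X)|\le(\mathrm{Lip}\,u)\,w(x,y)$ for all $X$ and $\eta$.

Let $|u|\le2$ and $n\le L$. One passes from $\mathcal T^nu(X)$ to $\mathcal T^nu(X+\eta)$ by varying $v\in[0,1]$ in $\mathcal T_\ell^n(u+v\Delta_\eta u)(X)$. Here $\ell=1-vt\varphi(\cdot,y)$ on the species repelled by $\eta$, and $\ell=1$ on the other. The derivative in $v$ has one term of the form (4.4) and one term for each factor $\ell_j$. By Eq. (4.5) and $\zeta^L=2$, it is at most

$$C\|\Delta_\eta u(X_n)\|_2+C\sum_{j=1}^n\|\varphi(x_j,y)\|_2.$$

Equation (5.2) now yields

$$\mathrm{Lip}(\mathcal T^nu)\le C_0(\theta^n\,\mathrm{Lip}\,u+1), \tag{5.4}$$

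where $C_0$ depends only on $\lambda_0$.

Let $\mathcal C$ be the convex set of isometry-invariant functions on $A$-states with $|u|\le2$ and $\mathrm{Lip}\,u\le2C_0$. Once $C_0q\le1/2$, the map $\mathcal S=\mathcal T^L$ preserves $\mathcal C$. In particular $u^\pm\in\mathcal C$.

The derivative of $\mathcal S$ at $u\in\mathcal C$ is

$$\mathcal BG(X)=\mathbb E_X[W_L\,G(X_L)].$$

The weight $W_L$ is a product of bounded factors. When $\eta$ is added to $X$, each factor changes by at most $Cw(x_j,y)$ or $C\varphi(x_j,y)$. Therefore

$$\|W_L\|_2\le C,\qquad\|\Delta_\eta W_L\|_2\le C_1w(x,y), \tag{5.5}$$

where $C_1\ge1$ depends only on $L$ and $\lambda_0$.

### C. Contraction

Let $\Pi G(x,A,\omega)=G(x,A,\emptyset)$ be the operation that erases the ghosts, and let $\mathcal R=(1-\Pi)\mathcal B$. Set

$$\nu=q/C_1,\qquad\delta=q\nu,\qquad V=1+D/\delta.$$

For any function $G$ on $A$-states, invariant or not, let $|G|_0$ and $|G|_1$ be the smallest constants such that

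$$|G(X)|\le|G|_0V(X),\qquad|\Delta_\eta G(X)|\le|G|_1\,w(x,y)V(X+\eta).$$

Our norm is $\|G\|=|G|_0+\nu|G|_1$. We take $\varepsilon_0$ so small that the last term of Eq. (5.3) is at most $\delta$. Then

$$\|V(X_L)\|_4\le2+qD(X)/\delta\le2V(X).$$

Equation (5.5) gives

$$|\mathcal BG(X)|\le C|G|_0\,\big(2+qD(X)/\delta\big). \tag{5.6}$$

Next, write

$$\Delta_\eta\mathcal BG=\mathbb E[(W_L+\Delta_\eta W_L)\,\Delta_\eta G(X_L)]+\mathbb E[\Delta_\eta W_L\;G(X_L)].$$

Hölder's inequality with exponents $(2,4,4)$, together with Eqs. (5.2) and (5.5), gives $|\mathcal BG|_1\le Cq|G|_1+2C_1|G|_0$. Hence

$$\nu|\mathcal RG|_1=\nu|\mathcal BG|_1\le Cq\|G\|. \tag{5.7}$$

To bound $|\mathcal RG|_0$ we distinguish two cases.

- If $D(X)\ge\delta/q$, then $qV(X)\ge1$. Applying Eq. (5.6) with and without the ghosts gives $|\mathcal RG(X)|\le Cq|G|_0V(X)$.
- If $D(X)<\delta/q=\nu$, we remove the ghosts one at a time. This gives $|\mathcal RG(X)|\le|\mathcal BG|_1D(X)V(X)\le Cq\|G\|V(X)$, by Eq. (5.7).

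We have thus proved, uniformly in $u\in\mathcal C$,

$$\|\mathcal RG\|\le Cq\|G\|,\qquad\sup|\Pi\mathcal BG|\le C\|G\|. \tag{5.8}$$

Since $C$ does not depend on $L$, the factor $Cq$ can be made as small as we wish. Nothing in this estimate deteriorates at the critical point.

## VI. EQUATION OF STATE

### A. Reduction to a scalar equation

For $c\in[0,1]$, define

$$\mathcal N_cu=c+(1-\Pi)\mathcal Su.$$

This map preserves $\mathcal C$, which is complete and has diameter at most $C$. Its derivative is $\mathcal R$, so it is a contraction by Eq. (5.8). Let $u_c$ be its fixed point, and set

$$g(c,\alpha,\beta)=\Pi\mathcal Su_c,$$

which is a number by invariance.

We have $\Pi u_c=c$ and $\mathcal Su_c=u_c+g-c$. The fixed points of $\mathcal S$ in $\mathcal C$ are therefore exactly the $u_c$ with $g=c$. They take values in $[0,1]$, so they lie between $u^-$ and $u^+$. It follows that $c^-$ and $c^+$ are the extreme roots of $g=c$, and that $u^+=u^-$ if and only if $c^+=c^-$.

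We now compare $g$ with mean-field theory. Start the chain without ghosts, and put $u_j=\mathcal T^{L-j}u_c$ for $j\le L$. Define numbers by $c_L=c$ and $c_j=\exp(-z_{j+1}c_{j+1})$, and call the last one $g_0=c_0$. Equations (5.2) and (5.3) give

$$\mathbb E|u_c(X_L)-c|\le2C_0\,\mathbb ED(X_L)\le C\varepsilon^{1/4},\qquad\mathbb E(1-f_{j+1})\le\mathbb ED(X_j)\le C\varepsilon^{1/4}.$$

By Eq. (4.3),

$$\mathbb E|u_j(X_j)-c_j|\le C\,\mathbb E|u_{j+1}(X_{j+1})-c_{j+1}|+C\varepsilon^{1/4}.$$

Thus $|g-g_0|\le C_L\varepsilon^{1/4}$. We show in Appendix B that $\|g\|_{C^{2k}}\le C_L$. The interpolation inequality (B1) then gives

$$\|g-g_0\|_{C^k}\le C_L\varepsilon^{1/8}. \tag{6.1}$$

In terms of $\rho=z_Ac$, the equation $g=c$ reads

$$\Phi(\rho,\alpha,\beta):=z_A\,g(\rho/z_A,\alpha,\beta)-\rho=0. \tag{6.2}$$

Its mean-field counterpart is $\Phi_0=K^{\circ L/2}(\rho)-\rho$, where $K(\rho)=\exp(\alpha-\beta e^{-\rho})$ is increasing. Telescoping the iterates, and using $K(\rho)-\rho=\rho(e^{\alpha-M_0}-1)$, we find

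$$\Phi_0=(\alpha-M_0)\,Q,$$

with $Q$ smooth and positive for $\rho>0$.

On a small fixed box around $(1,1,e)$, the function $\Phi/Q$ is therefore within $C_L\varepsilon^{1/8}$ of $\alpha-M_0$ in $C^k$. By the implicit function theorem, its zero set is a graph $\alpha=M(\rho,\beta)$, with $M$ as in Result 1(a). On this graph, $\partial_\alpha\Phi>0$.

Finally, $M_0(\cdot,e)$ is strictly increasing, because $\rho e^{1-\rho}\le1$ with equality only at $\rho=1$. Hence $\Phi_0(\cdot,1,e)$ vanishes only at $\rho=1$. For $\mathcal V$ and $\varepsilon_0$ small, all the roots of Eq. (6.2) lie inside $I$. Together with Sec. IV C, this proves Result 1(a).

### B. The cusp

At $(\rho,\beta)=(1,e)$,

$$\partial_\rho M_0=\partial^2_\rho M_0=0,\qquad\partial_\rho^3M_0=1,\qquad\partial_\rho\partial_\beta M_0=-e^{-1}.$$

This zero of $(\partial_\rho M_0,\partial_\rho^2M_0)$ is nondegenerate, so it persists for $M$, with a displacement $O(\varepsilon^{1/8})$.

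On a small enough box, $\partial_\rho M$ is strictly convex in $\rho$ and strictly decreasing in $\beta$. The critical point is therefore unique. For $\beta\le\beta_c$, the function $M$ increases strictly with $\rho$. For $\beta>\beta_c$, it has one local maximum $\alpha_+$ and one local minimum $\alpha_-$. Taylor's formula reads

$$M=M(\rho_c,\beta)-a\tau m+bm^3+O(\tau^2|m|+|\tau|m^2+m^4). \tag{6.3}$$

The region of nonuniqueness is thus a cusp of width proportional to $\tau^{3/2}$ around the curve $\alpha=M(\rho_c,\beta)$.

This region is invariant under the reflection $z_A\leftrightarrow z_B$. In $\mathcal V$, its tip is the only point of its closure that does not belong to it. For small $\varepsilon$, the mirror image of the tip also lies in $\mathcal V$, so the tip is fixed by the reflection. The tangent half-line of the cusp is then invariant too, and must lie along $z_A=z_B$. Hence

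$$M(\rho_c,\beta)=\ln\beta+O(\tau^2).$$

Inserting this in Eq. (6.3) gives Eqs. (3.6)–(3.8) and completes the proof of Result 1.

## VII. PAIR CORRELATION FUNCTION

### A. Expansion in paths

Let $u$ be $u^+$ or $u^-$, and let $c=\Pi u$. Take a bounded function $\psi$ of compact support. In the finite systems of Sec. IV C, replace $\ell_A$ by $\ell_Ae^{v\psi}$, and set $Y=\partial_v\ln u^\ell$ at $v=0$.

The function $Y$ is a difference of two averages of $\sum\psi(x_i)$ over the $A$ particles, so it is bounded. Differentiating Eq. (4.2) gives, on $A$-states,

$$Y(X_0)=\mathbb E\big[F_1F_2\big(\psi(x_2)+Y(X_2)\big)\big].$$

We iterate this identity. By Eq. (4.6), the remainder tends to zero and the resulting series converges uniformly in the container. On the other hand,

$$\rho^{(1)}(x)\,Y(x,A,\emptyset)=\int\big[\rho^{(2)}(x,y)-\rho^{(1)}(x)\rho^{(1)}(y)\big]\psi(y)\,dy.$$

In infinite volume, with $H=\rho h$, we obtain

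$$(H*\psi)(x)=\sum_{n\ge1}\mathbb E_{(x,A,\emptyset)}\big[F_1\cdots F_{2n}\,\psi(x_{2n})\big]. \tag{7.1}$$

In particular $h\ge0$.

Let $\mathcal L$ be the derivative of $\mathcal T^2$ at $u$, so that $\mathcal B=\mathcal L^{L/2}$. Define

$$J\psi=c^{-1}\sum_{n=1}^{L/2}\mathcal L^n(u\psi).$$

The argument leading to Eq. (5.5) gives $\|J\psi\|\le C_L\sup|\psi|$. Grouping the terms of Eq. (7.1) in blocks, we have

$$H=\sum_{j\ge0}H_j,\qquad H_j=\Pi\mathcal B^jJ\ge0.$$

Here and below, an invariant operator on functions of position is identified with its radial convolution kernel.

After $n$ steps, the mean of $P_{\sigma_0}(\mathrm{dist}(x_0,x_n))$ is $\lambda^n$, and $0<P_{\sigma_0}\le1$. Equations (4.5) and (3.11) therefore imply

$$\hat H_j(\sigma_0)\le C\sum_{n\ge jL}(\zeta\lambda)^{n/2}\le C\,4^{-j}. \tag{7.2}$$

Since $\rho|\tilde h(k)|\le\hat H(\sigma_0)$, this proves Result 2(b).

### B. An equation of Ornstein–Zernike type

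We insert $\mathcal B=\Pi\mathcal B+\mathcal R$ in $H_j$ and sort the terms by the first occurrence of $\Pi\mathcal B$ after the leftmost factor. This gives the exact identity

$$H_j=\Theta_j+\sum_{i=1}^j\Gamma_i*H_{j-i}, \tag{7.3}$$

where

$$\Gamma_i=\Pi\mathcal B\mathcal R^{i-1},\qquad\Theta_0=\Pi J,\qquad\Theta_j=\Pi\mathcal B\mathcal R^{j-1}(1-\Pi)J\quad(j\ge1).$$

These operators are finite combinations of integrals over paths. The ranges of $\Gamma_i$ and $\Theta_j$ are at most $iLR$ and $(j+1)LR$. By Eq. (5.8),

$$\int|\Gamma_i|\le C(Cq)^{i-1},\qquad\int|\Theta_j|\le C_L(Cq)^j. \tag{7.4}$$

Hence $\hat\Gamma=\sum_i\hat\Gamma_i$ and $\hat\Theta=\sum_j\hat\Theta_j$ are holomorphic in a strip around $\mathrm{Re}\,\sigma=0$. They depend continuously on $(c,\alpha,\beta)$, because $u_c$ does so pointwise and the series converge uniformly. We take $L$ so large that $\sum_{i\ge2}i\int|\Gamma_i|\le1/8$.

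Their values at $\sigma=0$ are thermodynamic derivatives. Indeed, the iterates $u^{(j+1)}=\mathcal N_cu^{(j)}$ satisfy

$$\partial_cu^{(j+1)}=1+\mathcal R_j\,\partial_cu^{(j)},\qquad\partial_\alpha u^{(j+1)}=(1-\Pi)(\partial_\alpha\mathcal S)(u^{(j)})+\mathcal R_j\,\partial_\alpha u^{(j)},$$

where $\mathcal R_j$ is evaluated at $u^{(j)}$. The resulting series are geometrically bounded by Eq. (5.8), and converge term by term as $j\to\infty$. The activity $z_A$ enters $\mathcal T^2u$ only through the product $z_Au$, so that $(\partial_\alpha\mathcal S)(u)=cJ1$ at the fixed point. With the $C^1$ convergence proved in Appendix B, we get

$$\partial_cg=\hat\Gamma(0),\qquad\partial_\alpha g=c\,\hat\Theta(0).$$

Differentiating Eq. (6.2) then yields

$$1-\hat\Gamma(0)=\partial_\alpha\Phi\;\partial_\rho M,\qquad\partial_\alpha\Phi=\rho\,\big[1-\hat\Gamma(0)+\hat\Theta(0)\big]. \tag{7.5}$$

At an extreme root of $g=c$, one has $\hat\Gamma(0)\le1$. At the critical point, Eq. (7.5) gives $\hat\Gamma(0)=1$ and $\hat\Theta(0)>0$. As $c^\pm$ tend to the critical value there, we may assume that $\hat\Gamma(0)\ge3/4$ and $\hat\Theta(0)>0$.

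### C. Compressibility and correlation length

We first bound $\hat H(\sigma)$ for negative $\sigma$. The function $\gamma(p)=\sum_i\hat\Gamma_i(0)p^i$ satisfies $\gamma(1)\le1$ and $\gamma'\ge1/2$ on $[0,1]$. Thus $1-\gamma(p)\ge(1-p)/2$. By Eq. (7.3),

$$\sum_j\hat H_j(0)p^j=\frac{\sum_j\hat\Theta_j(0)p^j}{1-\gamma(p)}\le\frac{C_L}{1-p}\qquad(0\le p<1).$$

The left-hand side converges on this whole interval, because a power series with nonnegative coefficients is singular at its radius of convergence.

For $0<t\le1/2$, choose $p$ such that $p^{1-t}=2^{-t}$. Log-convexity in $\sigma$ and Eq. (7.2) give

$$\hat H_j(t\sigma_0)\le\big(\hat H_j(0)p^j\big)^{1-t}\big(C2^{-j}\big)^t.$$

Summing with Hölder's inequality, we obtain

$$\hat H(t\sigma_0)\le C_L/t. \tag{7.6}$$

For small negative $\sigma$ we may now sum the transform of Eq. (7.3):

$$\big[1-\hat\Gamma(\sigma)\big]\hat H(\sigma)=\hat\Theta(\sigma). \tag{7.7}$$

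Letting $\sigma\uparrow0$ and using Eq. (7.5) gives $\rho\,[1+\hat H(0)]=1/\partial_\rho M$. This is Result 2(a).

At the critical point, Eqs. (7.6) and (7.7) show that $1-\hat\Gamma(\sigma)$ is bounded below by a positive multiple of $|\sigma|$ for small $\sigma<0$. Its zero at $\sigma=0$ is therefore simple, and $\hat\Gamma_c'(0)>0$. By continuity, near the critical point $1-\hat\Gamma$ has a single zero close to the origin, which is real and simple:

$$\sigma_*=\frac{1-\hat\Gamma(0)}{\hat\Gamma'_c(0)}\,\big(1+o(1)\big)\ge0. \tag{7.8}$$

By Eq. (A1), $\hat H$ is the Laplace transform of a positive measure. Landau's theorem states that such a transform is singular at its abscissa of convergence [21]. Equation (7.7) therefore holds up to $\sigma_*$, where $\hat H$ has a simple pole.

Set $\xi^{-1}=(d-1+\sigma_*)\kappa$. The volume element is proportional to $\sinh^{d-1}(\kappa r)\,dr$. Using Eq. (A3), we find a constant $h_\infty\in(0,\infty)$ such that

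$$\int_0^\infty h(r)\,e^{r/\xi}\,e^{-vr}\,dr\sim\frac{h_\infty}{v}\qquad(v\downarrow0).$$

Karamata's theorem states that a nonnegative function whose Laplace transform behaves in this way has mean value $h_\infty$ [22]. This is Eq. (3.9). Equations (7.5) and (7.8) give Eq. (3.10), with $\Xi=\kappa\rho_c\hat\Theta_c(0)/\hat\Gamma'_c(0)$. The proof of Result 2 is complete.

## VIII. CONCLUSION

We have established the critical scenario of Refs. [1,2] for penetrable-sphere fluids in hyperbolic space. The exponents are classical. At the critical point the compressibility diverges, the Fourier–Helgason transform of $h$ stays bounded, and the correlation length equals $1/[(d-1)\kappa]$. Beyond that scenario, we have found that coexistence fills a cusp bounded by two spinodals, and that the extreme densities solve a smooth equation of state of van der Waals type.

Several questions remain open. The threshold $\varepsilon_0$ is not explicit, and our bounds are not uniform as $\lambda_0\to1$. They therefore say nothing about the limit of the critical temperature when $\kappa\to0$ at fixed interaction, a question discussed in Ref. [1]. Hard cores at weak curvature and the Lennard-Jones fluid lie outside our assumptions. We have proved the decay of $h$ in the averaged form (3.9), not pointwise. Finally, we do not know whether the middle root of Eq. (3.5) is the density of an extremal Gibbs state.

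## APPENDIX A: SPHERICAL FUNCTIONS

With angle brackets denoting the average over unit vectors $\mathbf n\in\mathbb R^d$, the spherical functions of $H_d$ are

$$P_\sigma(r)=\big\langle(\cosh\kappa r+n_1\sinh\kappa r)^\sigma\big\rangle. \tag{A1}$$

For $d=2$, this is the Legendre function $P_\sigma(\cosh\kappa r)$. We use the following standard facts [23]: $P_\sigma=P_{2\sigma_0-\sigma}$; $P_{\sigma_0}(r)\to0$ as $r\to\infty$; and $P_\sigma$ is an eigenfunction of convolution by a radial function $\psi$, with eigenvalue $\hat\psi(\sigma)$. In particular, the transform turns convolutions into products.

Equation (A1) shows that $|P_\sigma|\le P_{\mathrm{Re}\,\sigma}\le e^{|\mathrm{Re}\,\sigma|\kappa r}$. It also shows that $P_\sigma(r)$ is strictly log-convex in real $\sigma$ for $r>0$. Since $P_0=P_{2\sigma_0}=1$, we have $P_{\sigma_0}(r)<1$ for $r>0$, and hence $\lambda<1$.

Schur's test with the positive eigenfunction $P_{\sigma_0}$ bounds the $L^2$ norm of convolution by $\varphi$ by $\lambda$. By the Cauchy–Schwarz inequality,

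$$\varphi^{*n}(x,y)\le\lambda^{n-2}\int\varphi^2\le\lambda^{n-2}\qquad(n\ge2). \tag{A2}$$

Lastly, dominated convergence gives, uniformly for real $\sigma$ near $0$,

$$e^{-\sigma\kappa r}P_\sigma(r)\longrightarrow\Big\langle\Big(\frac{1+n_1}{2}\Big)^{\sigma}\Big\rangle\in(0,\infty)\qquad(r\to\infty). \tag{A3}$$

## APPENDIX B: SMOOTHNESS OF THE REDUCED MAP

We use the classical principle that fast approximation by analytic functions implies smoothness. Let $u^{(0)}=c$, $u^{(j+1)}=\mathcal N_cu^{(j)}$ and $g_j=\Pi\mathcal Su^{(j)}$. For real parameters $\mathbf p=(c,\alpha,\beta)$ in our box, Eq. (5.8) gives

$$|g_{j+1}-g_j|\le C(Cq)^j.$$

The map $\mathcal S$ is holomorphic in $(u,\alpha,\beta)$, with $u$ in the space of bounded complex functions equipped with the supremum norm. On the bounded sets that we need, its first and second derivatives are at most $C_L$. At a real point with $|u|\le2$, its derivative in $u$ has norm at most $C$, by Eq. (4.5). That norm is therefore at most $2C$ within a distance $r_L>0$ of such points, where $r_L$ does not depend on $\varphi$.

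Let $\mathbf p'$ be complex, with $|\mathbf p'-\mathbf p|\le r$, and put $e_j=\sup|u^{(j)}(\mathbf p')-u^{(j)}(\mathbf p)|$. As long as $e_j$ and $r$ are at most $r_L$,

$$e_{j+1}\le4Ce_j+C_Lr.$$

Thus $g_j$ is holomorphic and bounded by $C_L$ on the polydisc of radius $C_L^{-1}(4C)^{-j}$ around $\mathbf p$. Cauchy's estimates give

$$\|g_j\|_{C^{4k}}\le C_L(4C)^{4kj}.$$

On a fixed box, the Landau–Kolmogorov inequality reads

$$\|\psi\|_{C^n}\le\mathrm{const}\,\|\psi\|_{C^0}^{1/2}\,\|\psi\|_{C^{2n}}^{1/2}. \tag{B1}$$

Taking $n=2k$, we obtain

$$\|g_{j+1}-g_j\|_{C^{2k}}\le C_L\big[Cq\,(4C)^{4k}\big]^{j/2}.$$

Because $C$ does not depend on $L$, we can choose $L$ so that the bracket is at most $1/2$. Then $g_j\to g$ in $C^{2k}$, and $\|g\|_{C^{2k}}\le C_L$.
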